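\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\End}{\mathrm{End}}

\title{Separation of variables for exceptional Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide which of the seven periodic Toda lattices of exceptional type admit
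a separation of variables of Sklyanin's kind, that is, by the roots of a
polynomial whose coefficients are rational functions on phase space. The
lattice $D_4^{(3)}$ does, and we give the polynomial explicitly. The other six
do not, whatever Lax representation is used, because their generic fibres are
not isogenous to Jacobians over the field generated by the integrals of motion.
\end{abstract}

\maketitle

\section{Introduction}

Many integrable systems are solved by finding canonical coordinates in which
the Hamilton--Jacobi equation breaks up into problems with one degree of
freedom. In Sklyanin's form of this method \cite{Sk95}, the separated
coordinates are the roots of a polynomial $B(u)$ built from a Lax matrix. The
model case is the periodic Toda lattice, separated by Flaschka and McLaughlin
\cite{FM}. This paper determines how far the method reaches among the Toda
lattices attached to other root systems.

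Each affine Dynkin diagram, with simple roots $\alpha_0,\dots,\alpha_n$, gives
an integrable Hamiltonian
\begin{equation}\label{eq:toda}
H_1=\tfrac12(p,p)+\sum_{i=0}^n e^{\alpha_i(q)}
\end{equation}
with $n$ degrees of freedom \cite{Bog,AvM80,RS}. Building on Sklyanin's
reflection equation \cite{Sk88}, Kuznetsov \cite{Ku} completed the separation
of the lattices in the infinite series. He also pointed out that the existence
of a separation of variables is unproved in general, and expressed the hope that
integrability always implies separability \cite[\S 2]{Ku}. Seven diagrams lie
outside the infinite series, and to our knowledge the question has stayed open
for them.

To state the answer we must say what is being asked. We call a polynomial
$B(u)$ of degree $n$ \emph{separating} if
\begin{itemize}
\item[(1)] its coefficients are rational functions of $p$ and of the
exponentials $e^{\lambda(q)}$, with $\lambda$ in the weight lattice;
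\item[(2)] locally, its roots $u_i$ have conjugate momenta $v_i$ such that each
$v_i$ depends only on $u_i$ and on the integrals of motion.
\end{itemize}
No Lax matrix enters this definition, and the momenta may be transcendental.
Our results (Theorems~\ref{thm:no} and \ref{thm:yes}) are summarized in the
following table.

\medskip
\begin{center}
\begin{tabular}{lll}
\toprule
Lattice & Separable & Reason\\
\midrule
$D_4^{(3)}$ & yes & explicit polynomial \eqref{eq:B}\\
$G_2^{(1)}$ & no & no invariant unimodular lattice\\
$F_4^{(1)},\,E_6^{(2)},\,E_6^{(1)},\,E_7^{(1)},\,E_8^{(1)}$ & no &
too many vanishing cycles\\
\bottomrule
\end{tabular}
\end{center}
\medskip

\noindent
In the negative cases we also exclude separation by a rational Nijenhuis
operator, which is the form the method takes in bi-Hamiltonian geometry
\cite{FP}.

The paper is organized as follows. In \S\ref{sec:prelim} we show that either
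kind of separation makes the generic fibre isogenous to a Jacobian over the
field $K$ generated by the integrals (Proposition~\ref{prop:jac}). This goes in
the direction opposite to Hurtubise's construction of separated variables from
families of Jacobians \cite{Hu96,Hu07}. The field matters: over an
algebraically closed field, every abelian surface is isogenous to a Jacobian or
to a product of elliptic curves.

In \S\ref{sec:toda} we describe the Toda fibres and their degeneration for large
values of the integrals. The description by Prym varieties is essentially known
\cite{AvM80,RS,Kan,Don}. We need it over $K$, in the twisted cases, and on the
weight torus, so Appendix~\ref{app:A} derives it from the abelianization of
Higgs bundles.

The obstructions are proved in \S\ref{sec:no}. For $n\geq4$ the Weyl group would
have to permute the vanishing cycles of a curve of genus $n$, and its orbits are
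too large for that. Ruling out a Jacobian by a large symmetry group is an idea
familiar from rationality problems \cite{Be}, and the control of isogenies by
degeneration goes back at least to \cite{BP}. For $G_2^{(1)}$ we use instead the
monodromy modulo $3$.

Finally, \S\ref{sec:yes} separates $D_4^{(3)}$ on a curve of genus two along
which the solutions have poles. Such curves at infinity were studied for Toda
lattices by Adler and van Moerbeke \cite{AvM91}, and used to linearize systems
with two degrees of freedom by Vanhaecke \cite{Va}. Appendix~\ref{app:B}
compares our definition with others.

\tableofcontents

\section{Preliminaries: separating polynomials and Nijenhuis operators}
\label{sec:prelim}

This section reduces separation of variables to a property of the
translation-invariant $1$-forms on the fibres, and extracts a curve from that
property.

\subsection{The definition}

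Let $(M,\omega)$ be an irreducible smooth complex symplectic variety of
dimension $2n$, and let $H=(H_1,\dots,H_n):M\to\C^n$ be a dominant morphism with
components in involution. We write $K=\C(h_1,\dots,h_n)$ for the function field
of the base and $F$ for the generic fibre, a variety over $K$. The Hamiltonian
vector fields are defined by $i_{X_j}\omega=-dH_j$. The \emph{angle forms}
$\eta_1,\dots,\eta_n$ are the $1$-forms on the smooth fibres dual to
$X_1,\dots,X_n$. They are closed, and if $Y_j$ is a local lift of
$\partial/\partial h_j$, then $\eta_j$ is the restriction of $i_{Y_j}\omega$.

\begin{defn}\label{def:sep}
Let $B\in\C(M)[u]$ have degree $n$. Suppose that on some non-empty analytic open
set its roots $u_1,\dots,u_n$ are holomorphic and $(u,H)$ are coordinates.
\begin{itemize}
\item[(a)] $B$ is \emph{separating} if there are holomorphic functions
$v_i=f_i(u_i,H)$ with $\omega=\sum_i dv_i\wedge du_i$.
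\item[(b)] $B$ is \emph{weakly separating} if the angle forms can be written as
\begin{equation}\label{eq:abel}
\eta_j=\sum_i a_{ij}(u_i,H)\,du_i .
\end{equation}
\end{itemize}
\end{defn}

A separating polynomial is weakly separating, with
$a_{ij}=\partial f_i/\partial h_j$.

\subsection{The Nijenhuis formulation}

A $(1,1)$-tensor field $r$ is \emph{compatible} with $\omega$ if
$\omega_r=\omega(r\,\cdot,\cdot)$ is a closed $2$-form \cite{MM}. To any $r$ one
attaches the operator on $1$-forms
\[
D^{r,*}_X(\eta)=i_Xd(r^*\eta)-i_{r(X)}d\eta
\]
of \cite{Dr,BDN}, which plays the role of $\overline\partial$ when $r$ is a
complex structure. The next statement is close to the separability criterion of
\cite{FP}. It says that the angle forms are ``holomorphic'' for $r$.

\begin{prop}\label{prop:nij}
Let $r$ be a rational Nijenhuis operator on $M$ that is compatible with $\omega$
and preserves the tangent spaces of the fibres. Suppose that its restriction
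$\bar r$ to a general fibre has $n$ functionally independent eigenvalues. Then
$D^{\bar r,*}(\eta_j)=0$ for all $j$, and $\det(u-\bar r)$ is weakly separating.
\end{prop}

\begin{proof}
The form $\bar r^*\eta_j$ is the restriction of $i_{Y_j}\omega_r$, and
$d\,i_{Y_j}\omega_r=\mathcal L_{Y_j}\omega_r$. The latter vanishes on the
fibres, because $\omega_r$ does and the flow of $Y_j$ maps fibres to fibres. So
$\bar r^*\eta_j$ is closed, which gives the first claim.

Since $\bar r$ is Nijenhuis, its eigenvalues satisfy $\bar r^*du_i=u_i\,du_i$.
Write $\eta_j=\sum_i a_i\,du_i$. The closedness of $\eta_j$ and $\bar r^*\eta_j$
reads $\partial_la_i=\partial_ia_l$ and $u_i\,\partial_la_i=u_l\,\partial_ia_l$
for $i\neq l$. Hence $\partial_la_i=0$ for $i\neq l$.
\end{proof}

\subsection{From separation to Jacobians}

By a \emph{curve} over $K$ we mean a smooth projective curve that may be
disconnected. Its Jacobian is $\mathrm{Pic}^0$.

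\begin{prop}\label{prop:jac}
Suppose that $F$ is a non-empty open subset of a torsor $\overline F$ under an
abelian variety $A$ over $K$, and that the $X_j$ are translation invariant. If
there is a weakly separating polynomial, then $A$ is isogenous over $K$ to the
Jacobian of a curve over $K$.
\end{prop}

\begin{proof}
Put $\mathcal R=\C(M)$. The roots $u_i\in\overline{\mathcal R}$ are
algebraically independent over $K$, so $\mathcal R_B=\mathcal R[u]/(B)$ is a
product of fields containing $K(u)$. The integral closure $\mathcal E$ of $K(u)$
in $\mathcal R_B$ is finite over $K(u)$. It is therefore the ring of rational
functions on a curve $C$ over $K$.

The $n$ homomorphisms $\mathcal R_B\to\overline{\mathcal R}$ give points
$P_1,\dots,P_n$ of $C$ whose sum is defined over $\mathcal R$. These are
independent generic points of geometric components $C_1,\dots,C_n$, possibly
repeated. Every geometric component occurs, because $K$ is algebraically closed
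in $\mathcal R$. The class of $\sum_i P_i$ defines a morphism
$\overline F\to\mathrm{Pic}(C)$. Its linear part is a homomorphism
\[
\psi:A\to\Jac(C)
\]
over $K$. As the $P_i$ move independently, the image of $\psi$ contains the
difference of any two points on the same component. So $\psi$ is surjective.

Now read \eqref{eq:abel} in $\Omega^1_{\overline{\mathcal R}/K}$. The
coefficients $a_{ij}$ are unique, so the Galois group permutes them as it
permutes the $u_i$. Hence $a_{1j},\dots,a_{nj}$ are the images of one element
$a_j\in\mathcal R_B$. The relation $da_{ij}\wedge du_i=0$ says that $a_{ij}$ is
algebraic over $K(u_i)$, so $a_j\in\mathcal E$. Thus $\vartheta_j=a_j\,du$ is a
rational $1$-form on $C$, and $\eta_j=\sum_iP_i^*\vartheta_j$.

Choose a smooth projective variety that is generically finite over both
$\overline F$ and $C_1\times\dots\times C_n$. The form
$\sum_i\mathrm{pr}_i^*\vartheta_j$ pulls back to $\eta_j$, which is regular.
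Taking the trace, we see that $\sum_i\mathrm{pr}_i^*\vartheta_j$ is regular, and
hence so is $\vartheta_j$. Every invariant $1$-form on $A$ is therefore a
pull-back by $\psi$, and $\psi$ has finite kernel.
\end{proof}

\section{Periodic Toda lattices and their fibres}\label{sec:toda}

From now on $X_N^{(k)}$ is one of the seven exceptional affine diagrams. We
recall its Lax matrix, identify the homology of the fibres, and compute part of
the monodromy.

\subsection{Review of the Lax representation}\label{subsec:lax}

For the Lie theory in this subsection see \cite[Ch.~8]{Kac} and
\cite{Ko,Sp,DS}. Let $\g$ be the simple Lie algebra of type $X_N$ and $G$ the
simply connected group. Let $m_0=1,m_1,\dots,m_n$ be the marks of the diagram,
put $d=\sum_i m_i$, and let $\zeta=e^{2\pi\sqrt{-1}/kd}$. The twisted Coxeter
automorphism $\theta$ of $\g$ has order $kd$ and the following properties.

\begin{itemize}
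\item The group $T=G^\theta$ is a torus of dimension $n$, whose character group
is the weight lattice. We write $\ft$ for its Lie algebra.
\item The eigenspaces of $\theta$ for $\zeta$ and $\zeta^{-1}$ have bases
$e_0,\dots,e_n$ and $f_0,\dots,f_n$, of weights $\alpha_i$ and $-\alpha_i$. The
only linear relation among the $\alpha_i$ is $\sum_i m_i\alpha_i=0$.
\item The elements $\Lambda_+=\sum_i e_i$ and $\Lambda_-=\sum_i f_i$ are regular
semisimple.
\item The centralizer $\hat\ft$ of $\ft$ is a Cartan subalgebra, on which
$\theta$ acts as a diagram automorphism $\sigma$ of order $k$. If $\widehat W$
is its Weyl group, then $W=\widehat W^\sigma$ acts on $\ft$ as the group
generated by the reflections in the $\alpha_i$.
\end{itemize}
The group $W$ has type $X_N$ for $k=1$, type $F_4$ for $E_6^{(2)}$, and type
$G_2$ for $D_4^{(3)}$. We normalize the invariant form and the bases by
$(\alpha_0,\alpha_0)=2$ and $(e_i,f_i)=1$.

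The phase space is $M=T\times\ft$, with points $(t,p)$, $t=e^q$, and
$\omega=dp\wedge dq$. The Lax matrix
\[
L(w)=w\,\Lambda_++p+w^{-1}\Ad_t^{-1}\Lambda_-
\]
satisfies $L(\zeta w)=\theta L(w)$.

Choose homogeneous generators of $\C[\g]^G$ that are eigenfunctions of $\theta$.
They define a map $\chi:\g\to\fc=\C^N$, and $\sigma$ acts linearly on $\fc$.
Exactly $n$ of them, $\chi_1,\dots,\chi_n$, are $\theta$-invariant, and these
restrict to basic invariants of $W$. The others have degrees $5,9$ for
$E_6^{(2)}$, where $d=9$, and degrees $4,4$ for $D_4^{(3)}$, where $d=4$. For
$k=1$ all degrees are at most $d$.

By $T$-invariance only powers of $w^d$ occur in $\chi(L(w))$. Since all degrees
are less than $2d$, the list above and the equivariance of $L$ give
\begin{equation}\label{eq:chiL}
\chi(L(w))=H+w^dv_++w^{-d}v_-,\qquad v_\pm=\chi(\Lambda_\pm),
\end{equation}
with $H:M\to\fc^\sigma=\C^n$. Taking $\chi_1(x)=\frac12(x,x)$, we recover
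\eqref{eq:toda}.

The $H_j$ are in involution, and their flows are given by factorization
\cite{RS}. Namely, for small time $\xi$ write
$\exp(\xi\,\nabla\chi_j(L(w)))=g_0(w)^{-1}g_\infty(w)$, where $g_0$ is
holomorphic on $\C$, $g_\infty$ is holomorphic on $\PP^1\setminus\{0\}$, and
$g_\infty(\infty)=1$. Then the flow of $X_j$ is
\begin{equation}\label{eq:flow}
L\mapsto\Ad_{g_0}L=\Ad_{g_\infty}L,\qquad t^{-1}\mapsto g_0(0)\,t^{-1}.
\end{equation}

\begin{rmk}
Any non-zero coupling constants in front of the exponentials in \eqref{eq:toda}
can be made equal to $1$ by translating $q$ and rescaling $p$ and the
Hamiltonian. This does not affect separability. \hfill$\diamond$
\end{rmk}

\subsection{The integrals of motion}

\begin{lem}\label{lem:integrals}
Every $f\in\C[M]$ that commutes with $H_1$ is a polynomial in $H_1,\dots,H_n$.
In particular, $F$ is geometrically irreducible.
\end{lem}

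\begin{proof}
Write $f=f^{(0)}+f^{(1)}+\cdots$, where $f^{(j)}$ is homogeneous in $p$ of
degree $\deg_pf-j$. The equation $\{H_1,f\}=0$ reads
\[
(p,\nabla_q)f^{(j)}=\sum_l e^{\alpha_l(q)}\,(\alpha_l,\nabla_p)f^{(j-2)} .
\]
The operator on the left multiplies the Fourier mode $e^{\lambda(q)}$ by
$\lambda(p)$. So $f^{(0)}$ does not depend on $q$, and by induction each mode of
$f^{(2j)}$ is a sum of at most $j$ of the $\alpha_l$.

Fix $i$. As the marks are positive, $j\alpha_i$ can be written as such a sum in
only one way. Let $\phi_j(p)$ be the coefficient of $e^{j\alpha_i(q)}$ in
$f^{(2j)}$. It follows that $\sum_j\phi_je^{j\alpha_i(q)}$ commutes with
$\frac12(p,p)+e^{\alpha_i(q)}$. Along a real trajectory of this Hamiltonian,
$e^{\alpha_i(q)}$ tends to $0$ at both ends, and the two limits of $p$ differ by
the reflection in $\alpha_i$. Hence $f^{(0)}=\phi_0$ is $W$-invariant. The
leading term of $H_j$ is $\chi_j(p)$, so we can lower $\deg_pf$ by subtracting a
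polynomial in $H$. This proves the first claim.

An element of $\C(M)$ that is integral over $\C[H]$ lies in $\C[M]$ and commutes
with $H_1$. So $K$ is algebraically closed in $\C(M)$.
\end{proof}

\subsection{Linearization}

For $h\in\fc^\sigma$ and $\mu\in\C^*$, consider the cameral curve
\[
\widetilde C_{h,\mu}=\{(x,\lambda)\in\C^*\times\hat\ft\;:\;
\chi(\lambda)=h+xv_++\mu x^{-1}v_-\}.
\]
The group $\widetilde W=\widehat W\rtimes\langle\sigma\rangle$ acts on it, with
$\sigma(x,\lambda)=(\zeta^dx,\sigma\lambda)$. The quotient is $\C^*$, with
coordinate $z=x^k$. A $\widetilde W$-module thus gives a local system on the
complement of the branch points. By the \emph{associated sheaf} we mean its
direct image on $\PP^1$. Let $\mathcal V$ be the sheaf associated with the
reflection representation $\hat\ft_\Q$, and put
\[
\HH_{h,\mu}=H^1(\PP^1,\mathcal V),\qquad \HH_h=\HH_{h,1}.
\]
The parameter $\mu$ is auxiliary. If $s\cdot h$ denotes the weighted action of
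$\C^*$ on $\fc$, then rescaling $\lambda$ and $x$ gives
\begin{equation}\label{eq:scale}
\widetilde C_{h,s^{2d}}\cong\widetilde C_{s^{-1}\cdot h,\,1}.
\end{equation}

\begin{lem}\label{lem:ends}
The local monodromies of $\mathcal V$ at $z=0$ and $z=\infty$ have no non-zero
fixed vector. Each has a primitive $kd$-th root of unity as an eigenvalue.
\end{lem}

\begin{proof}
Write $x=w^d$. As $w\to\infty$, the point $\lambda/w$ tends to a conjugate
$\lambda_\infty$ of $\Lambda_+$. One turn in $z$ multiplies $w$ by $\zeta$. So
the monodromy is, up to inversion, the element $\gamma\in\widehat W\sigma$ with
$\gamma\lambda_\infty=\zeta\lambda_\infty$, which is unique because
$\lambda_\infty$ is regular. Hence $\gamma$ is conjugate to the action of
$\theta$ on the centralizer of $\Lambda_+$. That centralizer meets
$\g^\theta=\ft$ in zero. The same argument applies at $0$.
\end{proof}

Let $\Delta$ be the discriminant on $\fc$, which pulls back to the product of
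all the roots of $\g$. The next two statements are proved in
Appendix~\ref{app:A}.

\begin{lem}\label{lem:simple}
For general $h\in\fc^\sigma$, the polynomials $\Delta(h+xv_\pm)$ in $x$ have
simple non-zero roots. Moreover, $\Delta(h+xv_++x^{-1}v_-)$ has simple roots.
\end{lem}

\begin{thm}\label{thm:lin}
The generic fibre $F$ is an open subset of a torsor $\overline F$ under an
abelian variety $A$ over $K$, and the $X_j$ are translation invariant. Over a
dense Zariski open set $U\subset\C^n$ there is an isomorphism of local systems
$H_1(A_h,\Q)\cong\HH_h$.
\end{thm}

In particular, $\HH$ has rank $2n$.

\subsection{Monodromy at infinity}

\begin{prop}\label{prop:mono}
Let $U$ be as above, or any smaller dense Zariski open set. There is a loop
$\tau$ in $U$, encircling a puncture of an algebraic curve mapped to $U$, with
the following properties.
\begin{itemize}
\item[(i)] The image $V$ of $\tau-1$ on $\HH$ equals its kernel.
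\item[(ii)] There is an isomorphism $V\cong\ft_\Q$ under which each element of
$W$ is induced by an element of $\pi_1(U)$ that commutes with $\tau$.
\end{itemize}
\end{prop}

\begin{proof}
Take a non-zero polynomial that vanishes outside $U$. Let $U_0$ be the Zariski
open set where its top weighted-homogeneous part is non-zero and the first
assertion of Lemma~\ref{lem:simple} holds. For $h$ in a compact subset of $U_0$
and small $s\neq0$, we have $s^{-1}\cdot h\in U$. Let $\tau$ be the loop in which
$h$ is fixed and $s$ runs around a small circle. Any finite set of loops in
$U_0$ gives loops in $U$ that commute with $\tau$. By \eqref{eq:scale} we may
work with $\HH_{h,\mu}$, where $\mu=s^{2d}$.

For small $\rho>0$, cut $\PP^1$ into the disc $|x|\geq\rho$, the disc
$|\mu/x|\geq\rho$, and the annulus between them. By Lemma~\ref{lem:simple}, the
branch points in the two discs have distinct limits as $\mu\to0$, in the
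coordinates $x$ and $\mu/x$ respectively. The annulus contains no branch points.
So $\tau$ acts as a non-trivial power of the Dehn twist along the core circle
$c$ of the annulus, with exponent divisible by $k$.

Choose $\lambda_0\in\ft$ with $\chi(\lambda_0)=h$. Over $c$, the cameral curve
has a sheet on which $\lambda$ stays close to $\lambda_0$, and this sheet is
preserved by $\sigma$. So the monodromy of $\mathcal V$ along $c$ is
$\sigma^{\pm1}$, and $H^0(c,\mathcal V)=\ft_\Q$. Up to a non-zero factor,
$\tau-1$ is the composition
\[
\HH\longrightarrow H^1(c,\mathcal V)\xrightarrow{\ \sim\ }H^0(c,\mathcal V)
\longrightarrow\HH
\]
of the restriction, the norm map of $\sigma$, and the Mayer--Vietoris coboundary.
The last map is injective, since by Lemma~\ref{lem:ends} the sheaf $\mathcal V$
has no sections over either disc. The first map is its transpose under
Poincar\'e duality, so it is surjective. Thus $V\cong\ft_\Q$. A coboundary
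restricts to zero on $c$, and $\dim\HH=2n$, which gives (i).

For $g\in W$, join $\lambda_0$ to $g\lambda_0$ in the connected set
$\ft\cap\chi^{-1}(U_0)$. The resulting loop in $U_0$ acts on
$H^0(c,\mathcal V)$ by $g^{\pm1}$. This proves (ii).
\end{proof}

\begin{cor}\label{cor:end}
Every endomorphism of the local system $\HH$ is a scalar. In particular
$\End_K(A)=\Z$, and any two invariant bilinear forms on $\HH$ are proportional.
\end{cor}

\begin{proof}
An endomorphism preserves $V$ and commutes with $W$ there, so it acts on $V$ by
a scalar. By (i) it acts on $\HH/V$ by the same scalar. The endomorphisms for
which this scalar is zero form an ideal of square zero. The monodromy is
semisimple \cite[4.2.6]{De}, so this ideal vanishes.
\end{proof}

\section{Obstructions to separation}\label{sec:no}

We now prove the negative part of the classification.

\begin{thm}\label{thm:no}
For the periodic Toda lattices of types
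\[
G_2^{(1)},\quad F_4^{(1)},\quad E_6^{(2)},\quad E_6^{(1)},\quad
E_7^{(1)},\quad E_8^{(1)},
\]
the abelian variety $A$ is not isogenous over $K$ to the Jacobian of a curve
over $K$. Consequently these systems have no separating polynomial, no weakly
separating polynomial, and no Nijenhuis operator as in
Proposition~\ref{prop:nij}.
\end{thm}

The second sentence follows from the first by Theorem~\ref{thm:lin} and
Propositions~\ref{prop:nij} and \ref{prop:jac}. To prove the first, suppose that
$A$ is isogenous to $\Jac(C)$. After shrinking $U$, we obtain a smooth family of
closed Riemann surfaces $C_h$, of total genus $n$, and an isomorphism of local
systems
\begin{equation}\label{eq:iso}
H_1(C_h,\Q)\cong\HH_h .
\end{equation}
We derive a contradiction in two ways, according to the rank.

\subsection{The lattices of rank at least four}

By the semistable reduction theorem, some power $\tau^e$ acts on $C_h$ as a
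product of non-trivial powers of Dehn twists along disjoint, essential, pairwise
non-isotopic circles $c_1,\dots,c_l$. A component of genus $g\geq2$ carries at
most $3g-3$ such circles, and a torus at most one. So $l\leq3n-3$.

The classes $[c_i]$ span an isotropic subspace containing the image of
$\tau^e-1$. This image is $V$ and has dimension $n$, so the classes span $V$. A
mapping class that commutes with $\tau^e$ permutes the isotopy classes of the
$c_i$ \cite[\S 3.3]{FaM}. By Proposition~\ref{prop:mono}(ii), the non-zero
classes $\pm[c_i]$ therefore form a set
\[
\emptyset\neq\Sigma\subset\ft_\Q\setminus\{0\},\qquad W\Sigma=\Sigma=-\Sigma,
\qquad|\Sigma|\leq6n-6 .
\]

The stabilizer in $W$ of a non-zero vector is a proper parabolic subgroup. Hence
its orbit has at least $24$, $27$, $56$, $240$ elements in types $F_4$, $E_6$,
$E_7$, $E_8$. In type $E_6$ an orbit has either $27$ or at least $72$ elements,
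and $|\Sigma|$ is even, so $|\Sigma|\geq54$. In the four types we have
$6n-6=18$, $30$, $36$, $42$, and this is a contradiction.

\subsection{The lattice $G_2^{(1)}$}

Here the preceding count gives no information, and we use that $H_1(C_h,\Z)$ is
unimodular. Let $\mathcal O=\Z_{(3)}$. For a lattice $\Gamma$ in a space with a
non-degenerate form, $\Gamma^\#$ denotes the dual lattice.

\begin{lem}\label{lem:parity}
Let a group act on a symplectic vector space over $\Q$, preserving the form. For
invariant $\mathcal O$-lattices $\Gamma\subseteq\Gamma^\#$, the parity of the
length of $\Gamma^\#/\Gamma$, as a module over the group, does not depend on
$\Gamma$.
\end{lem}

\begin{proof}
Any two such lattices contain a third. If
$\Gamma\subseteq\Gamma'\subseteq\Gamma'^\#\subseteq\Gamma^\#$, then
$\Gamma'/\Gamma$ and $\Gamma^\#/\Gamma'^\#$ are dual modules, so they have the
same length.
\end{proof}

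Write $\ft=\{\lambda_1+\lambda_2+\lambda_3=0\}$, so that $W=S_3\times\{\pm1\}$.
Let $Q_0\subset Q_1=Q_0^\#$ be the root and weight lattices of $A_2$, tensored
with $\mathcal O$. The quotients $Q_1/Q_0$ and $Q_0/3Q_1$ have order $3$. The
group $W$ acts on them by the same signs as on the cubics
\[
\lambda_1\lambda_2\lambda_3\qquad\text{and}\qquad
\textstyle\prod_{i<j}(\lambda_i-\lambda_j),
\]
respectively. The square of each cubic is a basic invariant of degree $6$. On
the cameral curve, after rescaling $y$ and $z$, each cubic thus defines an
elliptic curve
\[
\mathsf E_a:\quad y^2=a+z+z^{-1},
\]
where $a$ is a linear combination of $h_1^3$ and $h_2$ in which $h_2$ occurs.

The sheaf associated with either quotient is the anti-invariant part of the
direct image of $\F_3$ from $\mathsf E_a$. Its cohomology is
$H^1(\mathsf E_a,\F_3)$ in degree one and zero in other degrees. This
$\pi_1(U)$-module is irreducible. Indeed, the loops around $a=\pm2$ act by Dehn
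twists. For $a=0$ their vanishing cycles lie over the two halves of the unit
circle joining $\pm\sqrt{-1}$. They have intersection number $\pm2$, so they
form a basis modulo $3$, and the two transvections have no common invariant
line.

Let $\Gamma_i$ be the first cohomology group of the sheaf associated with $Q_i$.
By Lemma~\ref{lem:simple}, the local monodromies at the branch points in $\C^*$
have order $2$, which is invertible in $\mathcal O$. By Lemma~\ref{lem:ends},
each local monodromy $\gamma$ at $0$ or $\infty$ has characteristic polynomial
$X^2-X+1$, so $1-\gamma$ is invertible on $Q_i$. This has two consequences.

First, passing to associated sheaves is exact on subquotients of $Q_1$. The
sheaf associated with $Q_i/3Q_i$ has no cohomology in degrees $0$ and $2$. So
$\Gamma_i$ is torsion-free, and the sheaf associated with $Q_i$ has no $H^2$. We
obtain invariant lattices
\[
3\Gamma_1\subset\Gamma_0\subset\Gamma_1\subset\HH
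\]
with $\Gamma_1/\Gamma_0$ and $\Gamma_0/3\Gamma_1$ irreducible.

Second, Poincar\'e duality holds over $\mathcal O$ on the orbifold $\C^*$ with
cone points of order $2$, and its two ends have no cohomology. So
$\Gamma_0^\#=\Gamma_1$ for the cup product $\langle\cdot,\cdot\rangle$.

The parity in Lemma~\ref{lem:parity} is therefore odd for
$\langle\cdot,\cdot\rangle$. It is also odd for $3\langle\cdot,\cdot\rangle$,
since for that form the dual of $\Gamma_1$ is $\frac13\Gamma_0$. By
Corollary~\ref{cor:end}, every invariant symplectic form on $\HH$ is one of
these two, up to squares and units of $\mathcal O$. But by \eqref{eq:iso} the
lattice $H_1(C_h,\mathcal O)$ is invariant and self-dual for some such form.
This contradiction completes the proof of Theorem~\ref{thm:no}. \qed

\section{Separation of the lattice $D_4^{(3)}$}\label{sec:yes}

In this section we treat the remaining diagram. We first write the system in
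coordinates and state the result. We then find a curve of genus two at infinity
and compute the symplectic form in terms of it.

\subsection{The separating polynomial}

The roots $\alpha_0,\alpha_1,\alpha_2$ have squared lengths $2,2,6$, with
$\alpha_0\perp\alpha_2$ and $\alpha_0+2\alpha_1+\alpha_2=0$. The pair
$\alpha_0,\alpha_1$ is a basis of the weight lattice. Put $b_i=\alpha_i(p)$ and
$a_i=-\frac12(\alpha_i,\alpha_i)e^{\alpha_i(q)}$. Then
\[
\kappa:=216^2\,a_0a_1^2a_2=3\cdot216^2,\qquad
\omega=\tfrac12\,db_0\wedge d\log a_0+\tfrac16\,db_2\wedge d\log a_2,
\]
and the equations of motion are
\begin{gather*}
\dot a_0=a_0b_0,\qquad\dot a_1=-\tfrac12a_1(b_0+b_2),\qquad\dot a_2=a_2b_2,\\
\dot b_0=2a_0-a_1,\qquad\dot b_2=2a_2-3a_1 .
\end{gather*}
Define $E_i=b_i^2-4a_i$ for $i=0,2$, and
\begin{align*}
D&=9E_0-E_2,&S&=b_2D+18a_1(b_2-3b_0),\\
Z&=9E_0+E_2-6b_0b_2,&R&=\tfrac14D^2-9a_1Z .
\end{align*}
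From $\dot E_0=-2a_1b_0$ and $\dot E_2=-6a_1b_2$ one finds
\begin{gather*}
\dot D=6a_1(b_2-3b_0),\qquad
\dot R=\tfrac12D\dot D+\tfrac92a_1(b_0+b_2)Z+108a_1(a_0b_2+a_2b_0),\\
\dot S=2a_2(D+12a_1),\qquad
\big(a_2D(D+36a_1)\big)^{\displaystyle\cdot}=a_2(D+12a_1)S .
\end{gather*}
Hence
\[
I_2=3E_0+E_2-12a_1=12H_1,\qquad I_6=S^2-4a_2D(D+36a_1)
\]
are integrals. Their leading terms $3b_0^2+b_2^2$ and $b_2^2(9b_0^2-b_2^2)^2$
are basic invariants of $W$. By Lemma~\ref{lem:integrals} they generate $\C[H]$,
and we use them as coordinates on the base.

\begin{thm}\label{thm:yes}
The periodic Toda lattice $D_4^{(3)}$ has the separating polynomial
\begin{equation}\label{eq:B}
B(u)=(R-Du)^2-I_6\,u-\kappa .
\end{equation}
The separated variables lie on the curve $C$ of genus two given by
\begin{equation}\label{eq:C}
X^2=I_6\,u+\kappa,\qquad
Y^2=\Phi(u,X):=I_6-2X(3I_2-4u)+u(3I_2-4u)^2 ,
\end{equation}
and $\Jac(C)$ is isogenous to $A$ over $K$.
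\end{thm}

\subsection{The curve at infinity}

Write $\delta=3I_2-4u$. Eliminating $u$ from \eqref{eq:C} gives
\[
I_6\,Y^2=\prod_{\pm}\big(I_6-(X\pm\sqrt\kappa)\,\delta\big),\qquad
\delta=3I_2-4(X^2-\kappa)/I_6 .
\]
The two cubic factors have no common root. For general $(I_2,I_6)$ each has
simple roots, as one sees at $I_2=0$. So $C$ has genus two, with hyperelliptic
involution $Y\mapsto-Y$.

Let $\iota(t,p)=(t,-p)$ be time reversal. It preserves $I_2$ and $I_6$, and
changes the sign of $\omega$ and of the $X_j$. It extends to $\overline F$.

\begin{lem}\label{lem:infinity}
There is a morphism $j:C\to\overline F$ over $K$ that intertwines $Y\mapsto-Y$
with $\iota$ and induces an isogeny $\Jac(C)\to A$. On the total space of the
family of curves,
\begin{equation}\label{eq:omega0}
j^*\omega=-\tfrac13\,db\wedge d\log Y,\qquad u=b^2-\kappa/Y^2,
\end{equation}
where $b=(X-u\delta)/Y$.
\end{lem}

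\begin{proof}
Put $\varepsilon=1/b_0$ and $Y=-54\,a_1b_0$. Then $(\varepsilon,E_0,b_2,Y)$ are
birational coordinates on $M$, in which
\begin{gather*}
a_1=-\frac{\varepsilon Y}{54},\qquad
4a_2=\frac{\kappa}{Y^2(1-E_0\varepsilon^2)},\qquad S=b_2(D+18a_1)+Y,\\
\omega=\frac{d\varepsilon\wedge dE_0}{2(1-E_0\varepsilon^2)}
+\tfrac16\,db_2\wedge d\log a_2 .
\end{gather*}
On the open set $M'=\{Y(1-E_0\varepsilon^2)\neq0\}$ of $\C^4$, the integrals are
regular and $\omega$ is symplectic. The generic fibre of $M'$ is smooth, so its
birational map to $\overline F$ is a morphism. This morphism is \'etale, since
it matches the frames $X_1,X_2$. It is therefore an open immersion.

On the hypersurface $\varepsilon=0$, set $u=E_2=b_2^2-\kappa/Y^2$. There
$D=\delta$ and
\[
I_6=u\delta^2+2b_2Y\delta+Y^2 .
\]
With $X=u\delta+b_2Y$, these two relations become \eqref{eq:C}. So the generic
fibre of the hypersurface is birational to $C$, with $b=b_2$. This gives $j$ and
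\eqref{eq:omega0}. The involution $\iota$ changes the signs of $\varepsilon$,
$b_2$ and $Y$, and fixes $u$ and $X$. Finally, a curve of geometric genus two in
an abelian surface generates it, so $\Jac(C)\to A$ is an isogeny.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:yes}}

Expanding both sides gives the polynomial identity
\begin{equation}\label{eq:identity}
D^2\,\Phi(u,R-Du)-144\,(\dot R-\dot Du)^2=8\,(2u-9E_0-E_2)\,B(u)
\end{equation}
in $a_0,a_1,a_2,b_0,b_2,u$, with $\kappa=216^2a_0a_1^2a_2$. Hence the roots
$u_1,u_2$ of $B$ lift to points of $C$,
\[
P_i=(u_i,X_i',Y_i'),\qquad X_i'=R-Du_i,\qquad Y_i'=12(\dot R-\dot Du_i)/D .
\]
Time reversal fixes $D$ and $R$ and changes the signs of $\dot D$ and $\dot R$.
So it acts on the $P_i$ by the hyperelliptic involution.

We next normalize the angle variables. Let $U'$ be a small ball in the base
over which $\overline F$ is a family of complex tori. Take as origin a section
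fixed by $\iota$, and let $\varphi=(\varphi_1,\varphi_2)$ be the multivalued
times of $X_1,X_2$ measured from it. On the preimage of $M$ in $U'\times\C^2$,
the form $\omega-\sum_l dH_l\wedge d\varphi_l$ is closed and annihilated by
vertical vectors. It is thus pulled back from $U'$. It also changes sign under
$\iota:\varphi\mapsto-\varphi$, so it vanishes:
\begin{equation}\label{eq:angles}
\omega=\sum_l dH_l\wedge d\varphi_l .
\end{equation}
This holds for every branch of $\varphi$. Hence $\sum_l dH_l\wedge d\pi_l=0$ for
every period $\pi=\pi(H)$.

The expression $j(P_1)-\iota\,j(P_2)$ is symmetric in $P_1,P_2$. It defines a
morphism $\overline F\to A$ over $K$ that is odd under $\iota$. By
Corollary~\ref{cor:end} its linear part is an integer $e$. So
\begin{equation}\label{eq:sum}
\varphi(j(P_1))+\varphi(j(P_2))=e\,\varphi+\tfrac12\pi
\end{equation}
for some period $\pi$.

We claim that $e\neq0$. Otherwise the class of $P_1+P_2$ would be constant along
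the fibres. Then either $u_1,u_2$ would be constants of motion, or $P_1+P_2$
would be a canonical divisor and $u_1=u_2$. But at a general point of the
hypersurface $D=0$ we have $\dot D\neq0$ and $I_6\neq0$. Along the trajectory
through such a point, one root of $B$ tends to infinity and the other stays
finite. This rules out both possibilities.

Combining \eqref{eq:angles}, \eqref{eq:sum} and \eqref{eq:omega0}, we obtain
\[
e\,\omega=-\tfrac13\sum_{i=1}^2P_i^*\big(db\wedge d\log Y\big).
\]
Since $u$ is a non-constant function of $(b,Y)$, there is locally a function
$v(b,Y)$ with $db\wedge d\log Y=-3e\,dv\wedge du$. Put $v_i=v(P_i)$. Then
$\omega=\sum_i dv_i\wedge du_i$, and by \eqref{eq:C} each $v_i$ is a function of
$u_i$ and $H$. As $\omega$ is non-degenerate, $(u_1,u_2,H)$ are local
coordinates. So $B$ is separating. \qed

\begin{rmk}[Seiberg--Witten curves]
According to Martinec and Warner \cite{MW}, see also \cite{Don}, pure
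$\mathcal N=2$ gauge theory with group $G_2$, $F_4$ or $E_n$ is described by the
Toda lattice $D_4^{(3)}$, $E_6^{(2)}$ or $E_n^{(1)}$. By Theorems~\ref{thm:no}
and \ref{thm:yes}, $G_2$ is the only exceptional group for which this family of
abelian varieties is isogenous to the Jacobians of a family of curves over the
same base. \hfill$\diamond$
\end{rmk}

\appendix

\section{Proofs of Lemma~\ref{lem:simple} and Theorem~\ref{thm:lin}}
\label{app:A}

\subsection*{Proof of Lemma~\ref{lem:simple}}

The roots are non-zero because $\ft$ contains regular elements. The map
$(h,x)\mapsto h+xv_\pm$ is a submersion onto $\fc_\pm=\fc^\sigma+\C v_\pm$. So
for the first claim it suffices to show that $\Delta|_{\fc_\pm}$ is reduced.
This is clear for $k=1$, where $\fc_\pm=\fc$.

In the twisted cases $\fc_\pm$ is the zero set of one generator $\chi'$, and all
the mirrors of $\widehat W$ are conjugate. Near a point lying on only one
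mirror, $\chi$ maps that mirror isomorphically onto $\{\Delta=0\}$. It is thus
enough to check that the restriction of $\chi'$ to a mirror has no repeated
factor and is not divisible by the restriction of another root.

For $E_6^{(2)}$, $\chi'$ is the sum of the fifth powers of the $27$ weights. A
mirror has coordinates $y_1,\dots,y_6$ with sum zero, in which the weights are
the $y_i$, each taken twice, and the $-y_i-y_j$. By Newton's identities $\chi'$
restricts to $60$ times the fifth elementary symmetric function. This is a
coordinate on the space of sextics $\prod_i(X-y_i)$, and its zero set contains
the separable sextic $X^6-1$. So it has no repeated factor. The other roots
restrict to $y_i-y_j$ and $y_i+y_j+y_l$. The point $(1,1,-2,1,1,-2)$ lies on a
hyperplane of each kind, and $\chi'$ does not vanish there.

For $D_4^{(3)}$, triality is a rotation of order three on the real plane of
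harmonic invariant quartics. So
\[
\chi'=\sum_iy_i^4-2\sum_{i<j}y_i^2y_j^2+c\,y_1y_2y_3y_4
\]
with $c$ not real. On the mirror $y_3=y_4$ this becomes
$(y_1^2-y_2^2)^2-y_3^2(4y_1^2-c\,y_1y_2+4y_2^2)$, which is irreducible because
$c\neq\pm8$.

For small $\mu$, the roots of $\Delta(h+xv_++\mu x^{-1}v_-)$ are small
perturbations of the simple roots just found, in the coordinates $x$ and
$\mu/x$. The last claim now follows from \eqref{eq:scale}. \qed

\subsection*{Proof of Theorem~\ref{thm:lin}}

Regard $L(w)$ as a Higgs field on the trivial $G$-bundle over $\PP^1$, with
values in the line bundle of functions with simple poles at $0$ and $\infty$.
Its characteristic \eqref{eq:chiL} is defined over $K$. By
Lemma~\ref{lem:simple} and the regularity of $\Lambda_\pm$, it meets the
discriminant transversally. Let $\widehat C$ be its cameral curve, a smooth
$\widehat W$-cover of the $w$-line.

We use the following facts about a transversal characteristic; see \cite{DG} and
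\cite[\S\S 2 and 4]{Ngo}.
\begin{itemize}
\item[(a)] All Higgs bundles with this characteristic have the same sheaf of
automorphisms, a smooth commutative group scheme $J$ over $\PP^1$. Under
twisting, they form a torsor over the stack of $J$-torsors.
\item[(b)] The identity component of $H^1(\PP^1,J)$ is an abelian variety. It is
canonically isogenous to the identity component of
$(Q^\vee\otimes\Jac(\widehat C))^{\widehat W}$, where $Q^\vee$ is the coroot
lattice.
\end{itemize}

Let $\mathcal N$ classify these Higgs bundles together with two framings, which
identify the fibre at $\infty$ with $(G,\Lambda_+)$ and the fibre at $0$ with
$(G,\Lambda_-)$. A global section of $J$ is a locally constant map from
$\widehat C$ to a torus, so framed objects have no automorphisms. By (a),
$\mathcal N$ is a torsor under the algebraic group $\mathcal P$ of $J$-torsors
trivialized at $0$ and $\infty$. The group $\mathcal P$ is an extension of
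$H^1(\PP^1,J)$ by a quotient of the torus $J_0\times J_\infty$.

The points of $\mathcal N$ whose $G$-bundle is trivial form an open subset.
There the framing at $\infty$ trivializes the bundle. So this subset consists of
the pairs $(g,p)\in G\times\g$ for which
\[
L(w)=w\Lambda_++p+w^{-1}\Ad_g\Lambda_-
\]
has the given characteristic.

The rotation $w\mapsto\zeta w$, combined with $\theta^{-1}$, preserves the
characteristic and the framing data. It defines compatible automorphisms
$\Theta$ of $\mathcal N$ and $\mathcal P$, of finite order. On the open subset
above, $\Theta(g,p)=(\theta^{-1}g,\theta^{-1}p)$, and its fixed locus is $F$,
with $g=t^{-1}$. Hence $F$ is open in $\mathcal N^\Theta$, which is a torsor
under $\mathcal P^\Theta$. By Lemma~\ref{lem:integrals}, $F$ lies in a single
geometric component $\overline F$. This component is defined over $K$, and is a
torsor under the identity component $A$ of $\mathcal P^\Theta$.

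The tori $J_0$ and $J_\infty$ are the centralizers of $\Lambda_\mp$, and
$\theta$ fixes no non-zero vector in their Lie algebras. So $A$ is isogenous to
the connected $\Theta$-fixed part of the abelian variety in (b). In particular
$A$ is an abelian variety.

On $\widehat C$ the symmetry is generated by
$(w,\lambda)\mapsto(\zeta w,\sigma\lambda)$, and on $Q^\vee$ by $\sigma$. The
quotient of $\widehat C$ by the $k$-th power of this map is the smooth
completion $\widetilde C$ of $\widetilde C_{h,1}$. Therefore
\[
H_1(A_h,\Q)\cong\big(\hat\ft_\Q\otimes H_1(\widetilde C,\Q)\big)^{\widetilde W}
\cong\HH_h ,
\]
and these isomorphisms hold in families over a dense Zariski open set.

Finally, $\nabla\chi_j$ is $G$-equivariant. So $\nabla\chi_j(L)$ is a section of
the Lie algebra of $J$ over $\C^*$ that depends only on the characteristic. Its
exponentials are the clutching functions of a one-parameter subgroup of
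$\mathcal P$, and twisting by this subgroup is the flow \eqref{eq:flow}. Hence
$X_j$ is translation invariant. \qed

\section{Other notions of separation of variables}\label{app:B}

\subsection*{Separation by a Lax matrix}

In \cite{Sk95,Ku} the separated coordinates are poles of a normalized
eigenvector of a Lax matrix, and the separation relations are the equation of
the spectral curve. If the Lax matrix and the normalization are rational, these
poles are roots of a polynomial with coefficients in $\C(M)$; see
\cite[Prop.~1]{Ku}. One discards the constant roots, and replaces pairs
$\pm u_i$ by $u_i^2$ when the curve has that symmetry. The outcome is a
separating polynomial in our sense. So in the six cases of
Theorem~\ref{thm:no}, no choice of rational Lax matrix and normalization makes
this procedure succeed.

\subsection*{Local and multivalued separation}

Some global condition such as rationality is needed for the question to have
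content, because action-angle variables separate every integrable system
locally. Theorem~\ref{thm:no} makes no claim about polynomials whose
coefficients are multivalued on $M$, for instance algebraic functions of the
integrals.

\end{document}
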